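\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand*{\C}{\mathbb C}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\N}{\mathbb N}
\newcommand*{\B}{\mathbb B}
\newcommand*{\W}{\mathbb W}
\newcommand*{\Un}{\mathcal U}
\newcommand*{\Cat}{\mathfrak C}
\newcommand*{\Rep}{\mathfrak{Rep}}
\newcommand*{\one}{\mathbf 1}
\newcommand*{\id}{\mathrm{id}}
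\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\vt}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}

\title[Multiplicative unitaries without conjugates]
{Multiplicative unitaries and\\ Tannaka--Krein duality without conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the comultiplication of every Hopf--von Neumann algebra
  is implemented by a multiplicative unitary.  No invariant weight,
  antipode or cancellation property is needed.  We deduce which tensor
  categories of Hilbert spaces embed fully into the representation
  category of a multiplicative unitary, and we find one multiplicative
  unitary whose representation category contains those of all others on
  separable Hilbert spaces.  We also classify the multiplicative
  unitaries with a unique fixed line and a natural left absorber.  They
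  correspond to weakly rigid semisimple tensor categories, so that
  Woronowicz's Tannaka--Krein Theorem survives without the conjugate
  equations.  Crystals give examples that are not regular.  Another
  example has no left absorber, which answers a question of Meyer and
  Roy.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The theory of Baaj and Skandalis~\cite{BS} starts from the observation
that \(m\mapsto \W(m\otimes1)\W^*\) is coassociative if the
unitary~\(\W\) satisfies the pentagon equation.  We shall prove the
converse: every injective, coassociative comultiplication on a von
Neumann algebra has this form in some faithful normal representation
(Theorem~\ref{the:implement}).  The standard construction of~\(\W\) from
a comultiplication uses Haar weights and applies to locally compact
quantum groups~\cite{KV}.  For quantum semigroups, it only gives an
isometry, even if there is a Haar state.  Aukhadiev~\cite{Au} showed for
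the Toeplitz algebra that no multiplicative unitary on the GNS space
implements the comultiplication.  Some singular multiplicative unitaries
are known, see~\cite{BSV}, and Kawamura~\cite{Kaw} obtained solutions of
the pentagon equation from states on a particular bialgebra.  Our theorem
shows that all quantum semigroups with injective comultiplication occur
inside multiplicative unitaries.

We came to this problem through Tannaka--Krein duality.
Woronowicz~\cite{Wo88} builds a compact quantum group from a tensor
category of Hilbert spaces with conjugates.  Pinzari and
Roberts~\cite{PR} build a multiplicative unitary from a tensor category
with a regular object.  Meyer and Roy~\cite{MR} call such an object a
natural right absorber and use it to prove that a \(\Cst\)-quantum group
is determined by its representation category.  These results on absorbers
leave open which categories have one, or can be enlarged so as to have
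one.  We show that an absorber may be adjoined if and only if the arrows
are detected by some natural, multiplicative family of unitaries
(Theorem~\ref{the:embed}).  As a consequence, there is a single
multiplicative unitary on a separable Hilbert space whose representation
category contains the unitary representations of all separable
topological groups, of all separable \(\Cst\)-bialgebras and of all
multiplicative unitaries on separable Hilbert spaces.

For multiplicative unitaries with a fixed vector we get an exact
reconstruction theorem.  Those with a one-dimensional space of fixed
vectors and a natural left absorber are in bijection with the semisimple
tensor categories of Hilbert spaces that are weakly rigid
(Theorem~\ref{the:TK}).  Weak rigidity in the sense of Bakalov and
Kirillov~\cite{BK} is a condition on the fusion rules alone.  The rigid
categories among these give the compact quantum groups; for absorbing
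objects in that case see M\"uger and Tuset~\cite{MT}.  Day and
Street~\cite{DS} relate weak forms of duality to antipodes in an
algebraic setting.  The category of crystals of a semisimple Lie algebra
is weakly rigid and not rigid, see~\cite{AHT}.  It gives a multiplicative
unitary with a fixed vector that is neither regular nor manageable.

Our main tool is to extend a set-theoretic solution of the pentagon
equation by a product system in the sense of Arveson~\cite{Ar}.  The
solutions that we extend are due to Kashaev~\cite{Ka} and to Kashaev and
Sergeev~\cite{KS}, and we borrow a dilation argument from
Skeide~\cite{Sk}.  Meyer and Roy construct natural left absorbers for
manageable multiplicative unitaries and ask in \cite[Section~2.1]{MR}
whether they exist in general.  One of our product systems shows that the
answer is no, even without naturality (Theorem~\ref{the:no_left}).

The multiplicative unitaries in our general existence theorems have legs
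that are not self-adjoint, and the given Hopf--von Neumann algebra is
only a subalgebra of the algebra generated by the right leg.  We do not
decide here whether self-adjoint legs force a multiplicative unitary to
come from a quantum group, except when it has a unique fixed line.

\section{Multiplicative unitaries from product systems}
\label{sec:product_systems}

We first fix our conventions on representations and absorbers.  Then we
attach a multiplicative unitary to a product system with a module, and we
study when it has a left absorber.

\begin{notation}
  A \emph{multiplicative unitary} on a Hilbert space \(H\neq0\) is a
  unitary \(\W\in\Un(H\otimes H)\) with
  \(\W_{23}\W_{12}=\W_{12}\W_{13}\W_{23}\).  Its \emph{left} and
  \emph{right legs} are the spaces of slices \((\id\otimes\omega)(\W)\)
  and \((\omega\otimes\id)(\W)\) for \(\omega\in\B(H)_*\).  A
  \emph{representation} of~\(\W\) is a pair \((L,U)\) with
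  \(U\in\Un(L\otimes H)\) and \(\W_{23}U_{12}=U_{12}U_{13}\W_{23}\).
  These form a tensor category \(\Rep(\W)\).  Its arrows are the
  operators~\(a\) with \((a\otimes1)U=U'(a\otimes1)\), and its tensor
  product is \(U_{13}U'_{23}\).  Hilbert spaces need not be separable,
  and inner products are linear in the second variable.
\end{notation}

We use \emph{Hilbert space tensor categories} as in
\cite[Definition~2.4]{MR}.  Such a category~\(\Cat\) is a monoidal
\(\mathrm W^*\)-category with a faithful strict monoidal functor
\(x\mapsto H^x\) to Hilbert spaces, so that arrows are bounded operators.
Each Hilbert space~\(L\) underlies a trivial object~\(\tau(L)\).  All
operators between trivial objects are arrows, and so are the flips
\(x\otimes\tau(L)\to\tau(L)\otimes x\).  An operator~\(a\) is an arrow if
\(a\otimes1_y\) or \(1_y\otimes a\) is one for some \(y\neq0\).  We write
\(\tau(x)\) for \(\tau(H^x)\) and~\(\one\) for \(\tau(\C)\).  A
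\emph{full embedding} is a fully faithful strict tensor functor that
preserves the underlying Hilbert spaces and operators.

\begin{definition}[\cite{MR,PR}]
  A \emph{natural right absorber} is an object \(\rho\neq0\) with unitary
  arrows \(U^x\colon x\otimes\rho\to\tau(x)\otimes\rho\) that are natural
  in~\(x\) and satisfy \(U^{x\otimes y}=U^x_{13}U^y_{23}\).  A
  \emph{natural left absorber} is an object \(\lambda\neq0\) with unitary
  arrows \(V^x\colon\lambda\otimes x\to\lambda\otimes\tau(x)\) that are
  natural in~\(x\) and satisfy \(V^{x\otimes y}=V^y_{13}V^x_{12}\).
\end{definition}

These conditions force \(U^x=1\) and \(V^x=1\) for trivial
objects~\(x\).  In \(\Rep(\W)\), the object \((H,\W)\) with
\(U^{(L,U)}=U\) is a natural right absorber.  We need the following
converse.

\begin{proposition}[{\cite[Theorem 2.1]{PR}, \cite[Proposition 2.11]{MR}}]
  \label{pro:PR}
  If \(\rho\) is a natural right absorber in~\(\Cat\), then \(U^\rho\) is
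  a multiplicative unitary and \(x\mapsto(H^x,U^x)\) is a full embedding
  \(\Cat\to\Rep(U^\rho)\).
\end{proposition}

The next definition describes the bijective set-theoretic solutions of
the pentagon equation, see~\cite{KS}.

\begin{definition}
  A \emph{pentagonal semigroup} is a non-empty semigroup~\(X\) with a
  second binary operation~\(*\) such that \((g,h)\mapsto(gh,g*h)\) is a
  bijection of \(X\times X\) and
  \begin{align}
    \label{eq:P1}
    (g*h)\bigl((gh)*k\bigr)&=g*(hk),\\
    \label{eq:P2}
    (g*h)*\bigl((gh)*k\bigr)&=h*k
  \end{align}
  for all \(g,h,k\in X\).
\end{definition}

\begin{definition}
  A \emph{product system} over a semigroup~\(X\) is a family of non-zero
  Hilbert spaces \((E_g)_{g\in X}\) with unitaries
  \(E_g\otimes E_h\to E_{gh}\), \(\xi\otimes\eta\mapsto\xi\eta\), such
  that \((\xi\eta)\theta=\xi(\eta\theta)\).  A \emph{left module} is a
  non-zero Hilbert space~\(K\) with unitaries \(E_g\otimes K\to K\),
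  \(\xi\otimes\kappa\mapsto\xi\kappa\), for all \(g\in X\) such that
  \((\xi\eta)\kappa=\xi(\eta\kappa)\).  Right modules are defined
  symmetrically.
\end{definition}

Let \(X\) be a pentagonal semigroup, \(E\) a product system over~\(X\)
and \(K\) a left module.  Put
\[
F=\bigoplus_{g\in X}E_g,\qquad H=K\otimes F,\qquad
\pi\colon\B(F)\to\B(H),\quad n\mapsto1_K\otimes n.
\]
For \(\xi\in E_g\), \(\eta\in E_h\), \(\zeta\in E_{g*h}\) and
\(\kappa\in K\), define
\begin{alignat}{2}
  \label{eq:Phi}
  \Phi&\colon F\otimes F\to F\otimes\ell^2(X),&\qquad
  \Phi(\xi\otimes\eta)&=\xi\eta\otimes\delta_{g*h},\\
  \label{eq:T}
  T&\colon H\otimes F\to H\otimes F,&\qquad
  T\bigl((\zeta\kappa\otimes\xi)\otimes\eta\bigr)
  &=(\kappa\otimes\xi\eta)\otimes\zeta.
\end{alignat}
The operator~\(T\) maps \(K\otimes E_g\otimes E_h\) unitarily onto
\(K\otimes E_{gh}\otimes E_{g*h}\).  Since \((g,h)\mapsto(gh,g*h)\) is
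bijective, \(T\) is unitary, and so is~\(\Phi\).  Let
\[
w=T^*,\qquad \W=(\id\otimes\pi)(w),\qquad
\Delta_E(n)=\Phi^*(n\otimes1)\Phi\quad\text{for }n\in\B(F).
\]
If \(n=\bigoplus n_g\) with \(n_g\in\B(E_g)\), then \(\Delta_E(n)\) acts
on \(E_g\otimes E_h\cong E_{gh}\) by~\(n_{gh}\).

\begin{proposition}
  \label{pro:construction}
  For all \(n\in\B(F)\),
  \begin{equation}
    \label{eq:w}
    w(\pi(n)\otimes1)w^*=(\pi\otimes\id)\Delta_E(n),\qquad
    (\id\otimes\Delta_E)(w)=w_{12}w_{13}.
  \end{equation}
  The unitary~\(\W\) is multiplicative.  Its representations are exactly
  the operators \((\id\otimes\pi)(U)\) for unitaries
  \(U\in\Un(L\otimes F)\) with \((\id\otimes\Delta_E)(U)=U_{12}U_{13}\).
\end{proposition}

\begin{proof}
  We have \(T=T_0(1_K\otimes\Phi)\), where
  \(T_0(\zeta\kappa\otimes\theta\otimes\delta_r)
  =\kappa\otimes\theta\otimes\zeta\) for \(\zeta\in E_r\) and
  \(\theta\in F\).  The unitary~\(T_0\) acts trivially on the middle
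  factor.  This gives the first equation in~\eqref{eq:w}.

  The second equation is equivalent to
  \(\Phi_{23}T_{13}T_{12}=T_{12}\Phi_{23}\).  Take \(\xi\in E_g\),
  \(\eta\in E_h\), \(\theta\in E_k\), \(\zeta_1\in E_{g*h}\),
  \(\zeta_2\in E_{(gh)*k}\) and \(\kappa\in K\).  The vectors
  \((\zeta_1\zeta_2\kappa\otimes\xi)\otimes\eta\otimes\theta\) are total
  in \(H\otimes F\otimes F\).  By~\eqref{eq:P2},
  \begin{multline*}
    (\zeta_1\zeta_2\kappa\otimes\xi)\otimes\eta\otimes\theta
    \xmapsto{T_{12}}
    (\zeta_2\kappa\otimes\xi\eta)\otimes\zeta_1\otimes\theta\\
    \xmapsto{T_{13}}
    (\kappa\otimes\xi\eta\theta)\otimes\zeta_1\otimes\zeta_2
    \xmapsto{\Phi_{23}}
    (\kappa\otimes\xi\eta\theta)\otimes\zeta_1\zeta_2\otimes\delta_{h*k}.
  \end{multline*}
  The operator \(\Phi_{23}\) maps the same vector to
  \((\zeta_1\zeta_2\kappa\otimes\xi)\otimes\eta\theta\otimes\delta_{h*k}\).
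  Since \(\zeta_1\zeta_2\in E_{g*(hk)}\) by~\eqref{eq:P1}, applying
  \(T_{12}\) gives the same result as above.  This proves~\eqref{eq:w}.
  Hence
  \[
  \W_{23}\W_{12}\W_{23}^*
  =\bigl(\id\otimes(\pi\otimes\pi)\Delta_E\bigr)(w)=\W_{12}\W_{13}.
  \]

  Let \((L,\tilde U)\) be a representation of~\(\W\).  Then
  \(\tilde U_{13}=\tilde U_{12}^*\W_{23}\tilde U_{12}\W_{23}^*\) commutes
  with \(\pi(\B(F))'\) in the third leg.  So
  \(\tilde U=(\id\otimes\pi)(U)\) for a unitary~\(U\).  By the first
  equation in~\eqref{eq:w}, the representation condition for such an
  operator is equivalent to \((\id\otimes\Delta_E)(U)=U_{12}U_{13}\).
\end{proof}

From now on we write the representations of these multiplicative
unitaries as pairs \((L,U)\) with \(U\in\Un(L\otimes F)\).

\subsection{Product systems over the affine semigroup}
\label{sec:affine}

Let \(A\) be the set of affine maps \(g(t)=at+b\) with
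\(a,b\in\Q_{>0}\).  We write \(g=(a,b)\) and multiply by composition.
Following Kashaev~\cite{Ka}, we put
\[
(a,b)(a',b')=(aa',ab'+b),\qquad
(a,b)*(a',b')=\Bigl(\frac{a'b}{ab'+b},\frac{b'}{ab'+b}\Bigr).
\]
The map \(\varphi(a,b)=(1/b,a/b)\) is a permutation of~\(A\) of order
three.

\begin{lemma}
  \label{lem:affine}
  These operations make~\(A\) a pentagonal semigroup, and
  \begin{equation}
    \label{eq:phi}
    \varphi(gh)\,\varphi(g*h)=\varphi(h),\qquad
    \varphi(gh)*\varphi(g*h)=g.
  \end{equation}
  The opposite semigroup~\(A^{\mathrm{op}}\) is pentagonal for the
  operation \(g*'h=\varphi(h*g)\).
\end{lemma}

\begin{proof}
  Let \(g=(a,b)\) and \(h=(a',b')\).  The equations \(gh=(p,q)\) and
  \(g*h=(c,d)\) have the unique solution
  \begin{equation}
    \label{eq:inverse}
    a'=c+pd,\qquad b'=dq,\qquad a=p/a',\qquad b=cq/a'.
  \end{equation}
  This proves bijectivity.  Let \(k=(a'',b'')\), \(s=a'b''+b'\) and
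  \(t=as+b\).  Then \(g*h=(a'b/q,b'/q)\) and \((gh)*k=(a''q/t,b''/t)\).
  Their product is \((a'a''b/t,s/t)=g*(hk)\), and their \(*\)-product is
  \((a''b'/s,b''/s)=h*k\).  So \eqref{eq:P1} and~\eqref{eq:P2} hold.  By
  \eqref{eq:inverse}, the product of \(\varphi(gh)=(1/q,p/q)\) and
  \(\varphi(g*h)=(1/d,c/d)\) is \((1/b',a'/b')\), and their \(*\)-product
  is \((a,b)\).  This is~\eqref{eq:phi}.

  Bijectivity for~\(A^{\mathrm{op}}\) is clear.  Written in terms of the
  operations of~\(A\), the two remaining axioms for~\(A^{\mathrm{op}}\)
  read
  \[
  \varphi\bigl(k*(hg)\bigr)\,\varphi(h*g)=\varphi\bigl((kh)*g\bigr),
  \qquad
  \varphi\bigl(k*(hg)\bigr)*\varphi(h*g)=k*h.
  \]
  Put \(u=k*h\) and \(v=(kh)*g\).  Then \(k*(hg)=uv\) and \(h*g=u*v\).
  So these are the equations~\eqref{eq:phi} for \((u,v)\).
\end{proof}

\begin{proposition}
  \label{pro:affine}
  Let \(E\) be a product system over~\(A\) with a left module, and let
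  \(\W\) be the resulting multiplicative unitary.  Its right leg
  generates the von Neumann algebra \(\pi(\B(F))\).  If \(E\) also has a
  right module, then \(\Rep(\W)\) has a natural left absorber.
\end{proposition}

\begin{proof}
  Take unit vectors \(\kappa\in K\), \(\xi\in E_g\) and any
  \(\eta\in E_h\), \(\zeta\in E_{g*h}\).  Let
  \(\omega(m)=\langle\zeta\kappa\otimes\xi,m(\kappa\otimes\xi\eta)\rangle\).
  Since \(g\) and~\(gh\) determine~\(h\), formula~\eqref{eq:T} gives
  \((\omega\otimes\id)(w)=|\eta\rangle\langle\zeta|\).
  By~\eqref{eq:inverse}, an element \(r\in A\) is of the form \(g*h\) for
  some~\(g\) if and only if \(r\) has smaller slope than~\(h\).  So all
  rank-one operators \(E_r\to E_h\) for such \(r,h\) are slices of~\(w\).
  Any two elements of~\(A\) have smaller slope than some third one.
  Therefore, these operators generate~\(\B(F)\).

  The spaces~\(E_g\) with the reversed multiplication form a product
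  system over \(A^{\mathrm{op}}\), and a right module for~\(E\) is a left
  module for it.  Let \(\Phi'\), \(\Delta'\), \(H'\), \(\pi'\)
  and~\(w'\) be the data attached to it by Lemma~\ref{lem:affine} and
  Proposition~\ref{pro:construction}.  If \(\Sigma\) denotes the flip,
  then \(\Phi'\) differs from \(\Phi\Sigma\) only by the
  permutation~\(\varphi\) of the basis of \(\ell^2(A)\).  Hence
  \(\Delta'(n)=\Sigma\Delta_E(n)\Sigma\).  The second equation
  in~\eqref{eq:w} for~\(w'\) now says that
  \(\lambda=(H',w'^*)\) is a representation of~\(\W\).

  Let \(x=(L,U)\) be a representation of~\(\W\).  Let
  \(u^x\in\Un(H'\otimes L)\) be the operator \((\id\otimes\pi')(U)\) with
  its legs exchanged.  The first equation in~\eqref{eq:w} for~\(w'\) and
  \((\id\otimes\Delta')(U)=U_{13}U_{12}\) give
  \[
  w'_{13}\,u^x_{12}\,w'^*_{13}=U_{23}\,u^x_{12}
  \qquad\text{on }H'\otimes L\otimes F.
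  \]
  That is, \(u^x\) intertwines \(w'^*_{13}\) and \(w'^*_{13}U_{23}\).  So
  \(V^x=(u^x)^*\) is an arrow
  \(\lambda\otimes x\to\lambda\otimes\tau(x)\).  It is clearly natural
  in~\(x\).  And \(u^{x\otimes y}=u^x_{12}u^y_{13}\) gives
  \(V^{x\otimes y}=V^y_{13}V^x_{12}\).
\end{proof}

The slices of~\(w\) leave invariant the sum of all~\(E_h\) with slope
greater than~\(1\).  So the weak closure of the right leg of~\(\W\) is
not self-adjoint.

\subsection{A multiplicative unitary without left absorbers}
\label{sec:no_left}

Without the symmetry~\(\varphi\), left absorbers may fail to exist.

\begin{theorem}
  \label{the:no_left}
  There is a multiplicative unitary~\(\W\) on a separable Hilbert space
  such that no non-zero representation~\(\lambda\) satisfies
  \(\lambda\otimes x\cong\lambda\otimes\tau(x)\) for all
  representations~\(x\) of~\(\W\).
\end{theorem}

\begin{proof}
  Let \(X=\Q\cap(0,1)\) with the usual product and
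  \(g*h=h(1-g)/(1-gh)\).  This is the pentagonal semigroup behind the
  five-term relation for the dilogarithm, see~\cite{KS}.  Equations
  \eqref{eq:P1} and~\eqref{eq:P2} follow by direct computation from
  \(1-g*h=(1-h)/(1-gh)\).  And \(gh=p\), \(g*h=r\) has the unique
  solution \(h=p+r-pr\), \(g=p/h\).

  For \(g\in X\), let \(B_g\) be the set of left continuous functions
  \((g,1]\to\{\pm1\}\) with finitely many jumps, all at rational points.
  Let \(B_0\) be the set of such functions on \((0,1]\) that are~\(+1\)
  near~\(0\).  For \(\xi\in B_g\) and \(\eta\in B_h\) with \(g\in X\) and
  \(h\in X\cup\{0\}\), let \(\xi\eta\) be equal to~\(\xi\) on \((g,1]\)
  and to \(t\mapsto\eta(t/g)\) on \((gh,g]\).  These are associative
  bijections \(B_g\times B_h\to B_{gh}\).  So \(E_g=\ell^2(B_g)\) is a
  product system with the left module \(K=\ell^2(B_0)\).  Let \(\W\) be
  its multiplicative unitary and \(\rho=(H,w)\).

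  Let \(u\in\Un(F)\) be the permutation of the basis that replaces each
  function by its negative.  Then \(\Delta_E(u)=u\otimes u\), so that
  \(\chi=(\C,u)\) is a representation, and
  \(\rho\otimes\chi=(H,w(1\otimes u))\).  Let \(p\in\B(F)\) be the
  projection onto the span of those basis functions that are~\(+1\) near
  the left end of their domain.  Then \(upu^*=1-p\).  For \(n\ge2\), let
  \(\omega_n\) be the vector state of the constant function~\(1\)
  in~\(B_{1/n}\).  For a representation \((L,U)\), put
  \[
  Q_n(U)=(\id\otimes\omega_n)\bigl(U(1\otimes p)U^*\bigr)\in\B(L).
  \]
  Any arrow \(a\colon(L,U)\to(L',U')\) satisfies \(aQ_n(U)=Q_n(U')a\).

  Let \(\kappa\in B_0\) and \(\xi\in B_g\).  By~\eqref{eq:T}, \(Q_n(w)\)
  fixes the basis vector \(\kappa\otimes\xi\) if \(\kappa\) is~\(+1\)
  just to the right of \(g*(1/n)\), and annihilates it otherwise.  Since
  \(g*(1/n)<1/n\), the sequence \(Q_n(w)\) converges strongly to~\(1\).
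  Hence \(Q_n(w(1\otimes u))=1-Q_n(w)\) converges strongly to~\(0\).  So
  there is no non-zero arrow \(\rho\to\rho\otimes\chi\).  But a
  representation~\(\lambda\) as in the statement would give
  \[
  \tau(\lambda)\otimes\rho\cong\lambda\otimes\rho
  \cong\lambda\otimes\tau(H)\cong\lambda\otimes\rho\otimes\chi
  \cong\tau(\lambda)\otimes\rho\otimes\chi.
  \]
  This is a contradiction.
\end{proof}

\section{Hopf--von Neumann algebras and full embeddings}
\label{sec:embeddings}

A \emph{Hopf--von Neumann algebra} is a non-zero von Neumann
algebra~\(M\) with an injective, normal, unital \(^*\)-homomorphism
\(\Delta\colon M\to M\vt M\) such that
\((\Delta\otimes\id)\Delta=(\id\otimes\Delta)\Delta\).  We are going to
represent it on a product system over~\(A\).  We first do this over the
additive semigroup~\(\Q_{>0}\).

\begin{lemma}
  \label{lem:divisible}
  Let \((M,\Delta)\) be a Hopf--von Neumann algebra.  There are a product
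  system \((D_t)\) over \((\Q_{>0},+)\) and faithful, normal, unital
  representations \(\sigma_t\colon M\to\B(D_t)\) such that the
  multiplication \(D_s\otimes D_t\to D_{s+t}\) intertwines
  \((\sigma_s\otimes\sigma_t)\Delta\) and~\(\sigma_{s+t}\).  This product
  system has a left module~\(K_+\) and a right module~\(K_-\).  If
  \(M_*\) is separable, then all these Hilbert spaces may be chosen
  separable.
\end{lemma}

\begin{proof}
  Represent~\(M\) faithfully and normally on a Hilbert space~\(L_0\).
  Let \(I\) be a set of cardinality \(\max(\dim L_0,\aleph_0)\) and put
  \(L=L_0\otimes\ell^2(I)\).  The iterated comultiplication
  represents~\(M\) on~\(L^{\otimes n}\) for \(n\ge1\).  These
  representations are faithful because \(\Delta\) is injective.  Two
  faithful normal representations of dimension at most~\(|I|\) become
  unitarily equivalent after tensoring with~\(\ell^2(I)\), because each
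  is then contained in the other.  Hence there are unitary intertwiners
  \(\theta_n\colon L\to L^{\otimes(n+1)}\) for all \(n\ge1\).

  Let \(D_t\) be the inductive limit of the spaces \(L^{\otimes n!\,t}\),
  for those~\(n\) with \(n!\,t\in\N\), along the unitary intertwiners
  \[
  \theta_n^{\otimes n!\,t}\colon
  L^{\otimes n!\,t}\to L^{\otimes(n+1)!\,t}.
  \]
  It carries a faithful normal representation~\(\sigma_t\).  The
  identifications
  \(L^{\otimes n!\,s}\otimes L^{\otimes n!\,t}=L^{\otimes n!\,(s+t)}\)
  are associative and compatible with the connecting maps.  They are
  intertwiners by coassociativity.  This gives the product system.

  The modules are built as in~\cite{Sk}.  Let \(K_1\) be the infinite
  tensor power of~\(D_1\) with respect to a unit vector.  The shift is a
  unitary \(D_1\otimes K_1\to K_1\).  It induces unitaries
  \[
  D_{t+1}\otimes K_1\cong D_t\otimes D_1\otimes K_1\to D_t\otimes K_1,
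  \]
  which commute with left multiplication by each~\(D_s\).  We use them to
  identify all the spaces \(D_t\otimes K_1\) with~\(t\) in the same class
  in \(\Q/\Z\).  Let \(K_+\) be the direct sum of the resulting spaces
  over \(\Q/\Z\).  The multiplication maps
  \(D_s\otimes D_t\otimes K_1\to D_{s+t}\otimes K_1\) make it a left
  module.  The right module is defined symmetrically.
\end{proof}

\begin{theorem}
  \label{the:implement}
  Let \(M\neq0\) be a von Neumann algebra and let
  \(\Delta\colon M\to M\vt M\) be a normal, unital \(^*\)-homomorphism.
  Then \((M,\Delta)\) is a Hopf--von Neumann algebra if and only if there
  are a faithful, normal, unital representation
  \(\iota\colon M\to\B(H)\) and a multiplicative unitary~\(\W\) on~\(H\)
  with
  \[
  (\iota\otimes\iota)\Delta(m)=\W(\iota(m)\otimes1)\W^*
  \qquad\text{for all }m\in M.
  \]
  In this case, we may arrange that
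  \begin{enumerate}
  \item the right leg of~\(\W\) generates a type~\textup{I} factor that
    contains \(\iota(M)\);
  \item \(\Rep(\W)\) has a natural left absorber;
  \item \(H\) is separable if \(M_*\) is.
  \end{enumerate}
\end{theorem}

\begin{proof}
  If \(\iota\) and~\(\W\) exist, then \(\Delta\) is injective, and the
  pentagon equation implies that it is coassociative.  Conversely, let
  \((M,\Delta)\) be a Hopf--von Neumann algebra and choose \(D_t\),
  \(\sigma_t\) and~\(K_\pm\) as in Lemma~\ref{lem:divisible}.

  Let \(J\) be an interval with rational or infinite end points.  Let
  \(\mathcal S(J)\) be the countable set of measures on~\(J\) whose
  density is a step function with values in~\(\Q_{>0}\) and with finitely
  many jumps, all at rational points.  For \(g\in A\), write
  \(\mathcal S_g=\mathcal S([0,g(0)])\).  Each \(\mu\in\mathcal S_g\) has
  total mass \(|\mu|\in\Q_{>0}\).  Also put
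  \(\mathcal S_+=\mathcal S([0,\infty))\) and
  \(\mathcal S_-=\mathcal S((-\infty,0])\).  The push-forward~\(g_*\) is
  a mass-preserving bijection \(\mathcal S(J)\to\mathcal S(g(J))\).
  Cutting an interval at \(g(0)\) or at~\(0\) shows that the maps
  \begin{alignat*}{2}
    \mathcal S_g\times\mathcal S_h&\to\mathcal S_{gh},&\qquad
    (\mu,\nu)&\mapsto\mu+g_*\nu,\\
    \mathcal S_g\times\mathcal S_+&\to\mathcal S_+,&\qquad
    (\mu,\nu)&\mapsto\mu+g_*\nu,\\
    \mathcal S_-\times\mathcal S_g&\to\mathcal S_-,&\qquad
    (\nu,\mu)&\mapsto(g^{-1})_*(\nu+\mu),
  \end{alignat*}
  are bijective.  They are associative because \((gh)_*=g_*h_*\).  The
  first one adds the total masses.  Together with the multiplication maps
  of \(D\), \(K_+\) and~\(K_-\), they turn
  \[
  E_g=\bigoplus_{\mu\in\mathcal S_g}D_{|\mu|}
  \]
  into a product system over~\(A\) with the left module
  \(\ell^2(\mathcal S_+)\otimes K_+\) and the right module
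  \(\ell^2(\mathcal S_-)\otimes K_-\).  Let \(\W\) be the multiplicative
  unitary from Proposition~\ref{pro:construction}.

  Define a faithful, normal, unital representation
  \[
  j\colon M\to\B(F),\qquad
  j(m)=\bigoplus_{g\in A}\ \bigoplus_{\mu\in\mathcal S_g}\sigma_{|\mu|}(m).
  \]
  The operator \(\Delta_E(j(m))\) acts on the summand
  \(D_{|\mu|}\otimes D_{|\nu|}\cong D_{|\mu|+|\nu|}\) of
  \(E_g\otimes E_h\) by \(\sigma_{|\mu|+|\nu|}(m)\).  So
  \(\Delta_E\circ j=(j\otimes j)\circ\Delta\) by
  Lemma~\ref{lem:divisible}.  By~\eqref{eq:w}, \(\W\)
  implements~\(\Delta\) in the representation \(\iota=\pi\circ j\).
  Proposition~\ref{pro:affine} gives (1) and~(2).  And (3) holds because
  all index sets are countable.
\end{proof}

We now apply the theorem to the Hopf--von Neumann algebra of words.  For
a Hilbert space \(L\neq0\), let
\[
M_L=\prod_{n\ge0}\B(L^{\otimes n}),\qquad
\Delta(m)_{i,k}=m_{i+k}\in\B(L^{\otimes i}\otimes L^{\otimes k}).
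\]
Let \(\W_L\) be a multiplicative unitary constructed from~\(M_L\) as in
the proof above, and put \(\W_\infty=\W_{\ell^2(\N)}\).  It acts on a
separable Hilbert space.

\begin{corollary}
  \label{cor:universal}
  Let \((M,\Delta)\) be a Hopf--von Neumann algebra with separable
  predual and a normal counit.  Then Theorem~\textup{\ref{the:implement}}
  holds for it with \(\W=\W_\infty\).
\end{corollary}

\begin{proof}
  Represent~\(M\) faithfully on \(L=\ell^2(\N)\).  Let
  \(\Delta^{(n)}\colon M\to\B(L^{\otimes n})\) be the iterated
  comultiplication, where \(\Delta^{(0)}\) is the counit and
  \(\Delta^{(1)}\) is the inclusion.  Since
  \((\Delta^{(i)}\otimes\Delta^{(k)})\Delta=\Delta^{(i+k)}\), the map
  \(m\mapsto(\Delta^{(n)}(m))_{n\ge0}\) is a normal, unital embedding
  \(M\to M_L\) that preserves the comultiplications.
\end{proof}

To state the analogue for tensor categories, we drop from the definition
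of a natural right absorber the requirement that the second Hilbert space
underlies an object.

\begin{definition}
  A \emph{faithful symmetry} of a Hilbert space tensor category~\(\Cat\)
  on a Hilbert space \(L\neq0\) is a family of unitaries
  \(u^x\in\Un(H^x\otimes L)\) with \(u^{x\otimes y}=u^x_{13}u^y_{23}\),
  such that \(a\in\B(H^x,H^y)\) is an arrow if and only if
  \((a\otimes1)u^x=u^y(a\otimes1)\).
\end{definition}

\begin{theorem}
  \label{the:embed}
  The following are equivalent for a Hilbert space tensor
  category~\(\Cat\):
  \begin{enumerate}
  \item \(\Cat\) has a faithful symmetry;
  \item \(\Cat\) embeds fully into a Hilbert space tensor category with
    natural left and right absorbers;
  \item \(\Cat\) embeds fully into \(\Rep(\W)\) for some multiplicative
    unitary~\(\W\).
  \end{enumerate}
  If there is a faithful symmetry on~\(L\), then we may take \(\W=\W_L\).
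  If \(L\) is separable, then we may take \(\W=\W_\infty\).
\end{theorem}

\begin{proof}
  Proposition~\ref{pro:PR} shows that (2) implies~(3).  A full embedding
  into \(\Rep(\W)\) is, in particular, a faithful symmetry.  So (3)
  implies~(1).  Let \((u^x)\) be a faithful symmetry on~\(L\).  Define
  \[
  U^x=\bigl(u^x_{12}\,u^x_{13}\dotsm u^x_{1,n+1}\bigr)_{n\ge0}
  \in\B(H^x)\vt M_L,
  \]
  where the empty product is~\(1\).  This unitary satisfies
  \((\id\otimes\Delta)(U^x)=U^x_{12}U^x_{13}\).  Hence
  \((\id\otimes\iota)(U^x)\) is a representation of~\(\W_L\).  Factors
  \(u^x\) and~\(u^y\) that act on different copies of~\(L\) commute on
  \(H^x\otimes H^y\otimes L^{\otimes n}\).  This gives
  \(U^{x\otimes y}=U^x_{13}U^y_{23}\).  An operator intertwines \(U^x\)
  and~\(U^y\) if and only if it intertwines \(u^x\) and~\(u^y\), that is,
  if and only if it is an arrow.  So we have a full embedding into
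  \(\Rep(\W_L)\), which has both absorbers by
  Theorem~\ref{the:implement}.  If \(L\) is separable, we may first
  replace it by \(L\otimes\ell^2(\N)\cong\ell^2(\N)\).
\end{proof}

\begin{example}
  Let \(G\) be a topological group with a countable dense subset~\(Y\).
  Its continuous unitary representations have the faithful symmetry
  \(u^x=\bigoplus_{g\in Y}x(g)\) on \(\ell^2(Y)\).  The unitary
  corepresentations of a separable \(\Cst\)-bialgebra have a faithful
  symmetry on any separable Hilbert space on which the algebra acts
  faithfully and non-degenerately.  And \(\Rep(\W)\) has a faithful
  symmetry on the Hilbert space of~\(\W\).  So the first two categories
  embed fully into \(\Rep(\W_\infty)\), and so does the third one if
  \(\W\) acts on a separable Hilbert space.
\end{example}

\section{Fixed vectors and weakly rigid categories}
\label{sec:weakly_rigid}

A \emph{fixed vector} of~\(\W\) is a vector \(e\in H\) with
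\(\W(e\otimes\xi)=e\otimes\xi\) for all \(\xi\in H\).  Equivalently, it
is an arrow \(\one\to(H,\W)\).  In the presence of such vectors, we are
going to identify the representation categories themselves.  We view
\(\Hom(\one,x)\) as a closed subspace of~\(H^x\).

\begin{definition}
  A Hilbert space tensor category is \emph{semisimple} if it has all
  direct sums and there is a set~\(\Irr\) of pairwise non-isomorphic
  objects with only scalar endomorphisms such that each object is a
  direct sum of copies of these.  It is \emph{weakly rigid} if, in
  addition, there is a permutation \(x\mapsto\bar x\) of~\(\Irr\) with
  \[
  \dim\Hom(\one,x\otimes y)=\delta_{y,\bar x}
  \qquad\text{for all }x,y\in\Irr.
  \]
  A semisimple category is \emph{rigid} if for each \(x\in\Irr\) there
  are \(y\in\Irr\), \(R\in\Hom(\one,x\otimes y)\) and
  \(R'\in\Hom(\one,y\otimes x)\) that solve the conjugate equations
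  \begin{equation}
    \label{eq:conjugate}
    (R^*\otimes1)(1\otimes R')=1_x,\qquad
    (R'^*\otimes1)(1\otimes R)=1_y.
  \end{equation}
\end{definition}

Rigid categories are weakly rigid by Frobenius reciprocity.  We do not
assume the spaces~\(H^x\) for \(x\in\Irr\) to be finite-dimensional.

\begin{lemma}
  \label{lem:expectation}
  Let \(\rho\) be a natural right absorber with \(\Hom(\one,\rho)\neq0\).
  For each object~\(y\), there is a normal conditional expectation
  \(P_y\colon\B(H^y)\to\End(y)\) with
  \[
  \langle R,(1\otimes b)R'\rangle=\langle R,(1\otimes P_y(b))R'\rangle
  \]
  for all objects~\(x\), all \(R,R'\in\Hom(\one,x\otimes y)\) and
  \(b\in\B(H^y)\).  A natural left absorber~\(\lambda\) with
  \(\Hom(\one,\lambda)\neq0\) gives expectations
  \(P'_x\colon\B(H^x)\to\End(x)\) with the same property for the first
  tensor factor.
\end{lemma}

\begin{proof}
  Choose a unit vector \(e\in\Hom(\one,\rho)\).  Then
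  \(t(\eta)=U^y(\eta\otimes e)\) defines an isometric arrow
  \(t\colon y\to\tau(y)\otimes\rho\).  For any \(b\in\B(H^y)\), the
  operator \(b\otimes1\) is an endomorphism of \(\tau(y)\otimes\rho\).
  So \(P_y(b)=t^*(b\otimes1)t\) belongs to \(\End(y)\).  If
  \(b\in\End(y)\), then \(b\otimes1\) commutes with~\(U^y\), so that
  \(P_y(b)=b\).  Thus \(P_y\) is a normal conditional expectation.
  Naturality for the arrow~\(R\) gives
  \begin{equation}
    \label{eq:invariant}
    U^x_{13}U^y_{23}(R\otimes\xi)=R\otimes\xi
    \qquad\text{for all }\xi\in H^\rho,
  \end{equation}
  and similarly for~\(R'\).  Since \(b_2\) commutes with~\(U^x_{13}\),
  \[
  \langle R,(1\otimes b)R'\rangle
  =\langle U^y_{23}(R\otimes e),b_2U^y_{23}(R'\otimes e)\rangle
  =\langle R,(1\otimes P_y(b))R'\rangle.
  \]
  The proof for~\(\lambda\) is the mirror image of this one.
\end{proof}

\begin{proposition}
  \label{pro:necessary}
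  If \(\W\) has a non-zero fixed vector, then \(\Rep(\W)\) is semisimple
  and each irreducible representation is contained in \(\rho=(H,\W)\).
  If there is also a natural left absorber, then \(\Rep(\W)\) is weakly
  rigid.
\end{proposition}

\begin{proof}
  The range of a normal conditional expectation on a type~I factor is an
  atomic von Neumann algebra~\cite{To}.  So \(\End(y)\) is atomic for
  each~\(y\) by Lemma~\ref{lem:expectation}.  Thus \(y\) is a direct sum
  of irreducible representations.  An irreducible representation~\(x\) is
  contained in \(x\otimes\rho\cong\tau(x)\otimes\rho\) and hence
  in~\(\rho\).

  Let \(\lambda\) be a natural left absorber.  Then
  \(\Hom(\one,\lambda)\neq0\) because
  \(\lambda\otimes\tau(\rho)\cong\tau(\lambda)\otimes\rho\).  Let
  \(x,y,y'\in\Irr\) and let \(R\in\Hom(\one,x\otimes y)\) and
  \(R'\in\Hom(\one,x\otimes y')\) be unit vectors.  Since \(x\) is
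  irreducible, \(P'_x\) is a state on~\(\B(H^x)\).  By
  Lemma~\ref{lem:expectation}, both \(R\) and~\(R'\) induce this state on
  the first tensor factor.  So they have the same absolute value as
  Hilbert--Schmidt operators on the conjugate space of~\(H^x\).  Polar
  decomposition gives a partial isometry \(b\colon H^{y'}\to H^y\) with
  \(R=(1\otimes b)R'\).

  View~\(b\) as an operator on \(H^{y\oplus y'}\), and let
  \(c\colon y'\to y\) be the corresponding corner of
  \(P_{y\oplus y'}(b)\).  This is an arrow with \(\|c\|\le1\), and
  Lemma~\ref{lem:expectation} gives
  \(\langle R,(1\otimes c)R'\rangle=1\).  Hence \(R=(1\otimes c)R'\).  So
  \(y=y'\), and \(R\) is a scalar multiple of~\(R'\).  This shows that
  \[
  \sum_{y\in\Irr}\dim\Hom(\one,x\otimes y)\le1.
  \]
  Equality holds because
  \(\Hom(\one,x\otimes\rho)\cong H^x\otimes\Hom(\one,\rho)\neq0\).
  Exchanging the roles of the two absorbers, we see that the sum
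  over~\(x\) for fixed~\(y\) is~\(1\) as well.
\end{proof}

\begin{proposition}
  \label{pro:sufficient}
  A weakly rigid Hilbert space tensor category has a natural right
  absorber~\(\rho\) with \(\dim\Hom(\one,\rho)=1\).  It is unique up to a
  unitary arrow that intertwines the unitaries~\(U^x\).  The same holds
  for natural left absorbers.
\end{proposition}

\begin{proof}
  For \(y\in\Irr\), choose a unit vector
  \(R_y\in\Hom(\one,y\otimes\bar y)\).  For each object~\(z\), the map
  \(\Hom(\bar y,z)\to\Hom(\one,y\otimes z)\), \(a\mapsto(1\otimes a)R_y\),
  is unitary.  Since \(\bar y\) runs through~\(\Irr\), semisimplicity
  implies the following.
  \begin{itemize}
  \item[(\(*\))] An arrow \(z\to z'\) is determined by the maps
    \(\Hom(\one,y\otimes z)\to\Hom(\one,y\otimes z')\) that it induces.
    Any family of unitaries between these spaces that is natural in the
    object~\(y\) is induced by a unitary arrow.
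  \end{itemize}

  Put \(\rho=\bigoplus_{y\in\Irr}\bar y\otimes\tau(H^y)\).  Then there
  are unitaries
  \[
  \beta_y\colon\Hom(\one,y\otimes\rho)\to H^y
  \]
  for \(y\in\Irr\).  They extend uniquely to a natural family for all
  objects~\(y\).  In particular, \(\dim\Hom(\one,\rho)=1\).  The objects
  \(y\otimes x\) and \(y\otimes\tau(x)\) have the same Hilbert space.  By
  (\(*\)), there is a unique unitary arrow
  \(U^x\colon x\otimes\rho\to\tau(x)\otimes\rho\) with
  \begin{equation}
    \label{eq:beta}
    \beta_{y\otimes\tau(x)}\bigl((1\otimes U^x)R\bigr)=\beta_{y\otimes x}(R)
    \qquad\text{for all \(y\) and }R\in\Hom(\one,y\otimes x\otimes\rho).
  \end{equation}
  Let \(a\colon x\to x'\) be an arrow.  Apply \(U^{x'}(a\otimes1)\) or
  \((a\otimes1)U^x\) to the last two legs of~\(R\), and then apply
  \(\beta_{y\otimes\tau(x')}\).  By~\eqref{eq:beta} and the naturality
  of~\(\beta\), the result is \((1\otimes a)\beta_{y\otimes x}(R)\) in
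  both cases.  So \(U^x\) is natural by~(\(*\)).  If
  \(R\in\Hom(\one,y\otimes x_1\otimes x_2\otimes\rho)\), then
  \[
  \beta_{y\otimes x_1\otimes x_2}(R)
  =\beta_{y\otimes x_1\otimes\tau(x_2)}\bigl(U^{x_2}_{34}R\bigr)
  =\beta_{y\otimes\tau(x_1)\otimes\tau(x_2)}
  \bigl(U^{x_1}_{24}U^{x_2}_{34}R\bigr).
  \]
  The first step is~\eqref{eq:beta} with \(y\otimes x_1\) in place
  of~\(y\).  The second one is~\eqref{eq:beta} with
  \(y\otimes\tau(x_2)\) in place of~\(y\), combined with the naturality
  of~\(\beta\) for flips.  Hence
  \(U^{x_1\otimes x_2}=U^{x_1}_{13}U^{x_2}_{23}\), and \(\rho\) is a
  natural right absorber.

  Now let \((\check\rho,\check U)\) be any natural right absorber such
  that \(\Hom(\one,\check\rho)\) is spanned by a unit vector~\(e\).  The
  formula \(\check U^yR=\check\beta_y(R)\otimes e\) defines natural
  unitaries \(\check\beta_y\colon\Hom(\one,y\otimes\check\rho)\to H^y\).
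  They satisfy~\eqref{eq:beta} with~\(\check U\) because
  \(\check U^{y\otimes x}=\check U^{y\otimes\tau(x)}\check U^x_{23}\).
  By~(\(*\)), the family \(\check\beta_y^{-1}\beta_y\) is induced by a
  unitary arrow \(\rho\to\check\rho\).  This arrow intertwines \(U^x\)
  and~\(\check U^x\) because \eqref{eq:beta} determines them.  Left
  absorbers are treated symmetrically.
\end{proof}

We call two Hilbert space tensor categories \emph{equivalent} if there is
a unitary monoidal equivalence between them that preserves the forgetful
functors up to a unitary monoidal isomorphism.

\begin{theorem}
  \label{the:TK}
  The map \(\W\mapsto\Rep(\W)\) induces a bijection between
  \begin{enumerate}
  \item unitary equivalence classes of multiplicative unitaries whose
    space of fixed vectors is one-dimensional and whose representation
    category has a natural left absorber, and
  \item equivalence classes of weakly rigid Hilbert space tensor
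    categories.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The map is well defined by Proposition~\ref{pro:necessary}.  We recover
  \(\W\) as~\(U^\rho\) for the natural right absorber \(\rho=(H,\W)\).
  So the uniqueness in Proposition~\ref{pro:sufficient} shows that the
  map is injective.

  Let \(\Cat\) be weakly rigid, choose~\(\rho\) as in
  Proposition~\ref{pro:sufficient}, and put \(\W=U^\rho\).
  Proposition~\ref{pro:PR} gives a full embedding \(\Cat\to\Rep(\W)\)
  that maps~\(\rho\) to \((H^\rho,\W)\).  So the space of fixed vectors
  is one-dimensional.  By Proposition~\ref{pro:necessary}, each
  representation of~\(\W\) is a direct sum of irreducible
  subrepresentations of~\(\rho\).  These come from~\(\Cat\), and \(\Cat\)
  has direct sums.  Hence the embedding is an equivalence.  Thus
  \(\Rep(\W)\) is weakly rigid, and it has a natural left absorber by
  Proposition~\ref{pro:sufficient}.
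\end{proof}

It remains to locate the compact quantum groups in this classification.

\begin{proposition}
  \label{pro:rigid}
  Let the space of fixed vectors of~\(\W\) be one-dimensional.  The
  following are equivalent:
  \begin{enumerate}
  \item \(\Rep(\W)\) is rigid;
  \item \(\W\) is unitarily equivalent to the right regular
    representation of a compact quantum group;
  \item \(\W\) is manageable;
  \item the weak closure of the left leg of~\(\W\) is self-adjoint.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Assume~(1).  By Woronowicz's theorem \cite{Wo88}, in the form of
  \cite[Theorem~2.3.2]{NT}, the category \(\Rep(\W)\) is equivalent to
  the category of unitary representations of a compact quantum group.
  The right regular representation of this quantum group is a natural
  right absorber that contains~\(\one\) once.  So
  Proposition~\ref{pro:sufficient} gives~(2).  Regular representations
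  are manageable~\cite{KV}, and the norm closures of the legs of a
  manageable multiplicative unitary are \(\Cst\)-algebras~\cite{Wo96}.
  Thus (2) implies~(3), and (3) implies~(4).

  Assume~(4).  Let \(x,y\in\Irr\) and let
  \(R\in\Hom(\one,x\otimes y)\) be non-zero.  Let \(S\subseteq H^x\) and
  \(S'\subseteq H^y\) be the smallest closed subspaces with
  \(R\in S\otimes S'\).  By~\eqref{eq:invariant},
  \(U^y_{23}(R\otimes\xi)=(U^x_{13})^*(R\otimes\xi)\) for all
  \(\xi\in H\).  So this vector lies in \(S\otimes S'\otimes H\).  Hence
  \(S'\) is invariant under the slices of~\(U^y\), and \(S\) is invariant
  under the slices of~\((U^x)^*\).  Since \(x\) and~\(y\) are
  subrepresentations of \((H,\W)\), condition~(4) implies that both
  subspaces are subrepresentations.  So \(S=H^x\) and \(S'=H^y\).  That
  is, \(R\) is injective with dense range as a Hilbert--Schmidt operator.

  For each \(x\in\Irr\), there are such \(y\) and~\(R\) because
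  \(\Hom(\one,x\otimes\rho)\neq0\).  Likewise, there are \(x'\in\Irr\)
  and a non-zero \(R'\in\Hom(\one,y\otimes x')\).  The arrow
  \((R^*\otimes1)(1\otimes R')\colon x\to x'\) is a product of two
  injective Hilbert--Schmidt operators.  So it is compact and a non-zero
  multiple of a unitary.  Hence \(x'=x\), and \(H^x\) and~\(H^y\) have
  the same finite dimension.  We rescale~\(R'\) so that the first
  equation in~\eqref{eq:conjugate} holds.  It says that the matrix
  of~\(R'\) is inverse to the complex conjugate of the matrix of~\(R\).
  This implies the second equation.
\end{proof}

\begin{example}
  Let \(\mathfrak g\neq0\) be a complex semisimple Lie algebra, and let
  \(B(\nu)\) be the crystal of its simple module with highest
  weight~\(\nu\), see~\cite{Kas}.  The tensor product of crystals is
  associative, and its underlying set is the Cartesian product.  Each
  connected component of \(B(\nu)\otimes B(\nu')\) is isomorphic to some
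  \(B(\nu'')\) in a unique way, and the multiplicities are those of
  \(\mathfrak g\)-modules.  These decompositions define a
  comultiplication on \(\prod_\nu\B(\ell^2(B(\nu)))\).  The normal
  representations of this algebra form a semisimple tensor category
  \(\Cat_{\mathfrak g}\) with the fusion rules of~\(\mathfrak g\).  If
  \(a\otimes1_y\) is an arrow for some \(y\neq0\), then so is~\(a\),
  because \(\one\) is contained in \(y\otimes y'\) for some~\(y'\).  The
  same argument applies to \(1_y\otimes a\).  So \(\Cat_{\mathfrak g}\)
  is a weakly rigid Hilbert space tensor category.

  Theorem~\ref{the:TK} gives a multiplicative unitary
  \(\W_{\mathfrak g}\) with
  \(\Rep(\W_{\mathfrak g})\simeq\Cat_{\mathfrak g}\).  It has a fixed
  vector and a natural left absorber, and its left leg generates a
  product of matrix algebras.  The space \(\Hom(\one,x\otimes\bar x)\) is
  spanned by one element of the product crystal, that is, by an
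  elementary tensor.  So the operators on the left in~\eqref{eq:conjugate}
  have rank at most one, and \(\Cat_{\mathfrak g}\) is not rigid.  By
  Proposition~\ref{pro:rigid}, \(\W_{\mathfrak g}\) is not manageable,
  and the closure of its left leg is not self-adjoint.  Therefore, it is
  not regular either, by \cite[Proposition~3.5]{BS}.
\end{example}

\end{document}
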